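\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Atoms, zeros and infinities of free additive convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where the free additive convolution of two probability measures
can have atoms, where its density can vanish, and where its density can be
unbounded. These sets obey three explicit conditions, one of them a test of
Wiener type, and no others. For each zero set we find the best possible local
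upper bound for the density. The set on which the density fails to be analytic
can be any closed nowhere dense set, and we give a sharp condition for it to
have measure zero. The proofs use conformal mapping and a continuation of the
subordination functions below the real axis.
\end{abstract}
\maketitle

\section*{Introduction}

If two freely independent selfadjoint random variables have distributions $\mu$
and $\nu$, the distribution of their sum depends only on $\mu$ and $\nu$. It is
called their free additive convolution and is denoted by $\mu\boxplus\nu$; see
\cite{VDN}, and \cite{BV1} for unbounded supports. Convolution with a point mass
is a translation. We call all other probability measures \emph{nondegenerate}.
To discuss the regularity of $\mu\boxplus\nu$ we use the following sets.

\begin{definition}
Let $\sigma$ be a Borel probability measure on $\R$.
\begin{enumerate}
\item[(a)] $U(\sigma)$ is the set of points near which $\sigma$ has a strictly
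positive real analytic density.
\item[(b)] $S(\sigma)$ is the set of points having no neighbourhood on which
$\sigma$ has a real analytic density.
\item[(c)] $P(\sigma)$ is the set of points having no neighbourhood on which
$\sigma$ has a bounded density.
\item[(d)] $A(\sigma)$ is the set of atoms of $\sigma$.
\end{enumerate}
\end{definition}

Let $\sigma=\mu\boxplus\nu$ with $\mu,\nu$ nondegenerate. Bercovici and
Voiculescu \cite{BV2} computed the atoms of $\sigma$. In the main regularity
theorem of his thesis \cite[Theorem 1.23]{B1}, Belinschi showed that $U(\sigma)$
is nonempty and carries the absolutely continuous part. Under a hypothesis on
the supports, later removed in \cite{B2}, he also showed that there is no
singular continuous part. Boundedness and continuity of the density were studied
in \cite{B3,BBH}. Bercovici and Wang \cite{BW} proved that $\sigma$ has mass
strictly between any two of its atoms. The zeros of the density have been
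examined when one factor is semicircular \cite{Bi1} or freely infinitely
divisible \cite{BWZ,HW}, and for densities with power law behavior on finitely
many intervals \cite{BES,M}.

Our main result, Theorem \ref{main}, replaces the known necessary conditions on
$\sigma$ by necessary and sufficient ones. Leave aside the case in which $\mu$
and $\nu$ are both supported on two points, which is computed explicitly in
\cite[Proposition 1.22]{B1}. Then an open set $U$ and sets
$A\subseteq P\subseteq\R\setminus U$ occur as $U(\sigma)$, $A(\sigma)$,
$P(\sigma)$ if and only if $P$ is finite, $U$ meets every arc into which $P$
divides the circle $\Rh=\R\cup\{\infty\}$, and
$$\int_{|x-a|<1}\frac{\dist(x,\R\setminus U)}{(x-a)^2}\,dx=\infty
\quad\text{for all }a\in P\setminus A.$$
A list of all measure classes of free convolutions, with no excluded case,
follows (Corollary \ref{classes}). We prescribe the positions of the atoms; we
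do not determine which masses are compatible with a given set $U$.

The integral test comes from a comparison theorem (Theorem \ref{comparison}).
For each nonempty bounded open set $V$ we construct a free convolution whose
density $f_V$ is positive exactly on $V$. The density of any $\mu\boxplus\nu$
with $U(\mu\boxplus\nu)\subseteq V$ is, locally outside $P(\mu\boxplus\nu)$, at
most a constant times $f_V$.

Finally, \cite[Theorem 1.23(2)]{B1} states that the density is analytic outside
a closed set of Lebesgue measure zero. This needs a correction: every closed
nowhere dense set is of the form $S(\mu\boxplus\nu)$. Theorem \ref{analytic}
proves this, and gives a sharp hypothesis under which the original assertion
holds, for Lebesgue measure and for Hausdorff measures.

The paper has four sections. Section 1 describes the subordination functions
near the real axis. Section 2 constructs free convolutions by conformal mapping.
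The comparison theorem is proved in Section 3, and the results on the sets
$U,P,A,S$ in Section 4.

\section{Boundary behavior of the subordination functions}

For a finite positive measure $\rho$ on $\R$ let
$G_\rho(z)=\int(z-y)^{-1}d\rho(y)$, $z\in\C^+$. For a probability measure $\mu$
let $F_\mu=1/G_\mu$ and $h_\mu(z)=F_\mu(z)-z$. If $\mu$ is nondegenerate, then
$h_\mu$ maps $\C^+$ into itself and $h_\mu(iy)/y\to0$ as $y\to\infty$. The map
$h_\mu$ is an automorphism exactly when $\mu$ is supported on two points.

Any analytic self-map $p$ of $\C^+$ has a Nevanlinna representation
$$p(u)=b+\int_{\Rh}\frac{1+yu}{y-u}\,d\varrho(y),$$
with $b$ real and $\varrho$ finite, positive and nonzero. Put
$k_u(y)=\sqrt{1+y^2}/(y-u)$, $k_u(\infty)=1$, and
$\alpha(u)=\int|k_u|^2d\varrho$ for $u\in\C^+\cup\R$. The function $\alpha$ is
bounded away from zero on bounded sets. The representation defines $p(u)$
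wherever $\alpha(u)<\infty$, and at such points
\begin{equation}\label{kernel}
p(u)-p(u')=(u-u')\int k_uk_{u'}\,d\varrho,\qquad \Im p(u)=\alpha(u)\Im u .
\end{equation}
We shall use the following two facts repeatedly.
\begin{enumerate}
\item[(N1)] If $u_n\to u$ and $\alpha(u_n)$ is bounded, then
$\alpha(u)\le\liminf\alpha(u_n)$, $k_{u_n}\to k_u$ weakly in $L^2(\varrho)$, and
$p(u_n)\to p(u)$.
\item[(N2)] If $\Im p(x+iy)=O(y^\gamma)$ as $y\downarrow0$, with $\gamma>0$,
then $p(x+iy)-p(x+i0)=O(y^\gamma)$.
\end{enumerate}
The first follows from Fatou's lemma, pointwise convergence and \eqref{kernel}.
The second follows from $|p'(z)|\le\Im p(z)/\Im z$.

\begin{theorem}\label{sub}
Let $\mu,\nu$ be nondegenerate and $F=F_{\mu\boxplus\nu}$. There are analytic
self-maps $\omega_1,\omega_2$ of $\C^+$ such that
$$F(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.$$
They extend continuously to $\C^+\cup\R$, with values in $\C\cup\{\infty\}$. If
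$x\in\R$ and $\omega_j(x)\in\C^+$, then $\omega_j$ continues analytically
through $x$.
\end{theorem}

Subordination is due to Voiculescu \cite{V} and Biane \cite{Bi2}. For the
analytic continuation see \cite{B1,B2}, and for continuity in this generality
see \cite{BBH}. The equations can be written as
\begin{equation}\label{system}
\omega_2=z+h_\mu(\omega_1),\qquad\omega_1=z+h_\nu(\omega_2).
\end{equation}
For $z\in\C^+$ they have only one solution in $\C^+\times\C^+$, because a
self-map of $\C^+$ other than the identity has at most one fixed point.

If one of $\omega_1(x_0),\omega_2(x_0)$ lies in $\C^+$, then so does the other,
and $x_0\in U(\mu\boxplus\nu)$. Suppose instead that both lie in $\Rh$.
Translate $\mu$ so that $x_0=0$, and introduce the coordinates
$$\begin{array}{lll}
c_j(w)=w-\omega_j(0),&T_j(z,u)=u+z&\text{if }\omega_j(0)\in\R,\\[2pt]
c_j(w)=-1/w,&T_j(z,u)=u/(1-zu)&\text{if }\omega_j(0)=\infty.
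\end{array}$$
Then $c_j(w+z)=T_j(z,c_j(w))$. Let $p_1=c_2\circ h_\mu\circ c_1^{-1}$ and
$p_2=c_1\circ h_\nu\circ c_2^{-1}$, with corresponding measures $\varrho_j$ and
functions $\alpha_j$. In terms of $u_j=c_j(\omega_j)$, the system \eqref{system}
becomes
\begin{equation}\label{local}
u_2=T_2(z,p_1(u_1)),\qquad u_1=T_1(z,p_2(u_2)).
\end{equation}

\begin{lemma}\label{base}
We have $\alpha_1(0)\alpha_2(0)\le1$ and $p_1(0)=p_2(0)=0$. At least one of
$\omega_1(0),\omega_2(0)$ is finite.
\end{lemma}

\begin{proof}
As $z\to0$ in $\C^+$, both $u_j$ and $p_j(u_j)$ tend to zero. Taking imaginary
parts in \eqref{local} gives $\alpha_1(u_1)\alpha_2(u_2)\le1+o(1)$. Both factors
are bounded below, hence also above, so (N1) applies. If both $\omega_j(0)$ were
infinite, \eqref{kernel} would give $h_\mu(iy)/(iy)\to1/\alpha_1(0)\ne0$ as
$y\to\infty$.
\end{proof}

We label the measures so that $\omega_1(0)$ is finite. For $R<1/4$ and $C>1$,
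let $\mathcal S(R,C)$ be the set of all solutions
$(z,u_1,u_2)\in\C\times\C^+\times\C^+$ of \eqref{local} with
$$|z|,\ |u_1|,\ |u_2|<R,\qquad\Im u_1+C\,\Im z>0.$$
Note that $z$ may lie below the real axis. For two solutions put
$D_j=\int k_{u_j}k_{u_j'}\,d\varrho_j$. Subtracting the equations gives
$u_2-u_2'=\lambda D_1(u_1-u_1')+\lambda'(z-z')$ and then
\begin{equation}\label{two}
(1-\lambda D_1D_2)(u_1-u_1')=(1+\lambda'D_2)(z-z').
\end{equation}
Here $\lambda=\lambda'=1$ if $\omega_2(0)$ is finite, while
$\lambda=(1+zu_2)(1+z'u_2')$ and $\lambda'=u_2u_2'$ otherwise. These identities
also hold when the primed triple is $(0,0,0)$, or the complex conjugate of the
first triple.

\begin{lemma}\label{bounds}
For small $R$ and large $C$ the following hold uniformly on $\mathcal S(R,C)$:
the numbers $\alpha_j(u_j)$ are bounded, $\Im z\le\Im u_1$, the ratio
$\Im u_2/\Im u_1$ is bounded above and away from zero, and
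\begin{equation}\label{product}
\alpha_1(u_1)\alpha_2(u_2)\le1+O(|z|+1/C).
\end{equation}
Moreover, as $z\to0$ in $\C^+$,
\begin{equation}\label{conseq}
\frac{\Im F(z)}{1+|F(z)|^2}=O(\Im\omega_1(z)),\qquad
\frac z{\omega_1(z)-\omega_1(0)}\longrightarrow
\frac{1-\alpha_1(0)\alpha_2(0)}{1+\iota\,\alpha_2(0)},
\end{equation}
where $\iota=1$ if $\omega_2(0)$ is finite and $\iota=0$ otherwise.
\end{lemma}

\begin{proof}
Since $u_1=z+p_2(u_2)$, we have $\Im z\le\Im u_1$. For the conjugate triple,
$D_j=\alpha_j(u_j)$, $\lambda=1+O(|z|)$ and $0\le\lambda'\le1$. Thus \eqref{two}
gives $\lambda\alpha_1\alpha_2\le1+(1+\alpha_2)/C$. As the $\alpha_j$ are bounded
below, they are bounded above for large $C$, and \eqref{product} follows. The
ratio is controlled by $\Im u_2=\lambda\alpha_1\Im u_1+\lambda'\Im z$.

The first part of \eqref{conseq} follows from
$\Im F\le\Im\omega_1+\Im\omega_2$; if $\omega_2(0)=\infty$, use also
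$|F|\sim|\omega_2|$ and $\Im\omega_2=|\omega_2|^2\Im u_2$. The second part is
\eqref{two} with the triple $(0,0,0)$, together with (N1).
\end{proof}

\begin{corollary}\label{basic}
Let $\sigma=\mu\boxplus\nu$ with $\mu,\nu$ nondegenerate.
\begin{enumerate}
\item $F$ extends continuously to $\R$ with values in $\C\cup\{\infty\}$, and
$F(x)\in\C^+$ if and only if $x\in U(\sigma)$. Away from the zeros of $F$,
$\sigma$ has a continuous density, which vanishes outside $U(\sigma)$.
\item If $F(a)=0$, then $\omega_1(a),\omega_2(a)$ are real and
\begin{equation}\label{atom}
\mu(\{\omega_1(a)\})+\nu(\{\omega_2(a)\})=1+\sigma(\{a\}).
\end{equation}
In particular $F$ has finitely many zeros.
\item A point $a$ is an atom of $\sigma$ if and only if $F(a)=0$ and
$\Im F(a+iy)=O(y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
These facts are essentially contained in \cite{BV2,B2,B3}. Part (1) follows from
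Theorem \ref{sub}, Lemma \ref{base} and Stieltjes inversion. For (2), take
$a=0$. Both $\omega_j(0)$ are real, and $F_\mu(\omega_1(0)+u)=u+p_1(u)$, so
$\mu(\{\omega_1(0)\})=1/(1+\alpha_1(0))$. A similar formula holds for $\nu$.
Computing $\sigma(\{0\})=\lim iy/F(iy)$ by \eqref{conseq} gives \eqref{atom}.
Since neither measure is a point mass, only finitely many pairs of atoms have
total mass at least one. Part (3) follows from (N2).
\end{proof}

\section{Free convolutions obtained by conformal mapping}

We start from an inversion theorem; see \cite{Bi1} and \cite[Theorem 2.1]{B1}.

\begin{theorem}\label{inv}
Let $\rho\ne0$ be a finite positive measure on $\R$ and $H(w)=w+G_\rho(w)$. Each
$z\in\C^+$ has exactly one preimage $\omega(z)\in\C^+$ under $H$. The function
$\omega$ is analytic, extends continuously to $\R$ with finite values, and
satisfies $\Re\omega'>1/2$ and $|\omega(z)-\omega(z')|\ge|z-z'|/2$.
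\end{theorem}

For $p=-G_\rho$ we have $\alpha(w)=\int|y-w|^{-2}d\rho(y)$ and
$\Im H=(1-\alpha)\Im w$. Hence $\Im\omega(z)\ge\Im z$ and
$\alpha(\omega(z))\le1$ on $\C^+\cup\R$. If $x$ and $\omega(x)$ are real, (N1)
shows that, as $z\to x$ in $\C^+\cup\R$,
\begin{equation}\label{quot}
\frac{z-x}{\omega(z)-\omega(x)}
=1-\int\frac{d\rho(y)}{(y-\omega(z))(y-\omega(x))}
\longrightarrow1-\alpha(\omega(x)).
\end{equation}

\begin{lemma}\label{real}
Let $m=\rho(\R)$ and $c\in\R$. Then $F(z)=c+m/(z-\omega(z))$ equals
$F_{\mu\boxplus\nu}(z)$, where $F_\mu=c+m/G_\rho$ and $\nu$ is semicircular if
$c=0$, and an affine image of a free Poisson law otherwise. For $c=0$ the
density of $\mu\boxplus\nu$ is $\Im\omega(x)/(\pi m)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law whose Voiculescu transform
$\varphi_\nu(\zeta)=F_\nu^{-1}(\zeta)-\zeta$ is $m/(\zeta-c)$; see \cite{BV1}.
We have $F=F_\mu\circ\omega$, and
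$z-F=(\omega-F)+m/(F-c)=\varphi_\mu(F)+\varphi_\nu(F)$ in a truncated cone at
infinity. The Voiculescu transform is additive under $\boxplus$.
\end{proof}

Let $V\ne\varnothing$ be a bounded open subset of $\R$. For each component $I$
of $V$ take a separate copy of the lower half-plane, called the sheet of $I$,
and attach it to $\C^+$ along $I$. The result is a simply connected Riemann
surface $\Sigma_V\supset\C^+\cup V$, with a projection
$\mathrm{pr}\colon\Sigma_V\to\C$. Surfaces of this kind with finitely many
sheets are familiar from random matrices with an external source \cite{BK}.

\begin{proposition}\label{surface}
There is a conformal map $\Phi_V$ of $\Sigma_V$ onto $\C^+$ with
$\Phi_V(z)=z+O(1/z)$ as $z\to\infty$ in $\C^+$. It has the following properties.
\begin{enumerate}
\item[(a)] On $\C^+$ it is the function $\omega$ of Theorem \ref{inv} for some
$\rho$. The density $f_V=\Im\Phi_V/(\pi m)$ of the free convolution given by
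Lemma \ref{real} with $c=0$ is positive exactly on $V$.
\item[(b)] The sheet of $I$ is mapped onto the Jordan domain $\Delta_I$ bounded
by $\Phi_V(I)$ and a real segment. If $x\in\R\setminus V$ and
$\Phi_V(x)\in\overline{\Delta_I}$, then $x$ is an endpoint of $I$.
\item[(c)] Let $x\in\R\setminus V$ and $\Phi_V(q_k)\to\Phi_V(x)$. Along a
subsequence, either $\mathrm{pr}(q_k)\to x$, or the $q_k$ lie in the sheets of
intervals which shrink to $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\subset(-L,L)$ and $O=\{z\in\C^+:|z|>L\}$. The harmonic measure of
$\partial O\cap\R$ in $O$, extended by zero, is a bounded nonconstant
subharmonic function on $\Sigma_V$. So $\Sigma_V$ is conformally a disk. The
uniformizing map extends by reflection across $\Rh\setminus[-L,L]$, and can
therefore be normalized as stated.

We have $\Im\Phi_V\ge\Im\mathrm{pr}$: on $\C^+$ by the Nevanlinna
representation, and elsewhere trivially. Thus $H=\mathrm{pr}\circ\Phi_V^{-1}$
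satisfies $\Im H(w)\le\Im w$ and $H(w)=w+O(1/w)$, and so $H=w+G_\rho$. If
$\omega(x)\in\C^+$, then $x+iy$ converges in $\Sigma_V$ as $y\downarrow0$, which
means that $x\in V$. This proves (a).

The curve $\Phi_V(I)$ is now seen to be a cross-cut of $\C^+$, and it is the
whole boundary in $\C^+$ of the image of the sheet. That image is the bounded
side, since $\Phi_V(\C^+)$ is unbounded. Interior points of the real segment are
not limits of points of $\Phi_V(\C^+)$, and $\omega$ is injective on $\R$. This
proves (b).

For (c), pass to a subsequence. If $q_k\in\C^+\cup V$, use Theorem \ref{inv}. If
the $q_k$ lie in one sheet, use (b) and Carath\'eodory's extension theorem. If
they lie in the sheets of distinct intervals $I_k$, we may assume that $I_k$
shrinks to a point $x'$. Then $\Delta_{I_k}$ shrinks to $\Phi_V(x')$, so $x'=x$.
\end{proof}

\begin{remark}\label{examples}{\rm
For $V=(-2,2)$ we get $H(w)=w+1/w$ and the semicircular density. For
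$V=\{0<|x|<3\sqrt3/2\}$ we get $H(w)=w^3/(w^2-1)$. Indeed, the preimage of the
lower half-plane under this map of degree three has three components, so each is
mapped bijectively. In this case $\Phi_V(z)=O(|z|^{1/3})$ at zero.}
\end{remark}

\begin{lemma}\label{wiener}
If $a\notin V$ and $\int\dist(x,\R\setminus V)(x-a)^{-2}dx<\infty$, then
$\Im\Phi_V(a+iy)=O(y)$.
\end{lemma}

\begin{proof}
We use the length--area method. Take $a=0$. A component $I=\pm(s,s')$ with
$0\le s<s'$ contributes $\log(1+|I|^2/(4ss'))$ to the integral. Hence
$d_I=\dist(0,I)>0$ for all $I$, and $K=\frac14\sum_I|I|^2/d_I^2<\infty$.

Define a locally Lipschitz function $v$ on $\Sigma_V$ as follows. On
$\C^+\cup V$ let $v=\log|z|$. On the sheet of $I$ let $v=\log|\Re z|$ in the
half-disk with diameter $I$, and extend $v$ by reflection in the circle. The
Dirichlet integral of $v$ over all the sheets is at most $\pi K$.

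Regard $v$ as a function of $w=\Phi_V-\Phi_V(0)\in\C^+$. Suppose that the limit
in \eqref{quot} is zero at $x=0$. Then $v(w)-\log|w|\to-\infty$ as $w\to0$. This
is clear on the image of $\C^+\cup V$. If $w$ comes from the sheet of $I$, then
by Proposition \ref{surface}(b) the segment $(0,w)$ contains the image of some
$x\in I$, and $v(w)\le\log|x|+\log(1+2\sqrt K)$.

Fix $R_0$ with $v\ge0$ on $|w|=R_0$. Given $N>0$, choose a small $s$ such that
$v\le-L$ on $|w|=s$, where $L=N+\log(1/s)$. The truncation of $v$ to $[-L,0]$
has Dirichlet integral at most $\pi(L+K)$. The Cauchy--Schwarz inequality along
rays shows that this integral is at least $\pi L^2/\log(R_0/s)$. Hence
$\log(R_0/s)\ge L-K$, that is, $N\le K+\log R_0$. This is false for large $N$.
So the limit in \eqref{quot} is positive.
\end{proof}

Our second construction uses plane domains. Univalent inverses of reciprocal
Cauchy transforms are a known source of freely infinitely divisible laws
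\cite{AH}. The integral equation below is that of Theodorsen's classical method.

\begin{proposition}\label{graph}
Let $g\ge0$ be Lipschitz and not identically zero, with
$|g(x)|,|g'(x)|\le\delta e^{-|x|}$, where $\delta\le1/4$. There is a conformal
map $H=w+G_\rho$ of $\C^+$ onto $D_g=\{x+iy:y>-g(x)\}$. Its boundary values are
$X(y)-ig(X(y))$, where $X$ is an increasing homeomorphism of $\R$, and
$d\rho=\pi^{-1}g(X(y))\,dy$. The inverse $\omega$ has the following properties,
where $a$ denotes any zero of $g$.
\begin{enumerate}
\item[(a)] $\omega(a)=X^{-1}(a)$ is real, and $\Im\omega(x)\ge g(x)/12$ on $\R$.
\item[(b)] $|X(y)-a|\le3|y-\omega(a)|$ for $y\in\R$.
\item[(c)] If $g(x)=O((x-a)^2)$, then $\Im\omega(a+iy)=O(y)$. If
$\int g(x)(x-a)^{-2}dx=\infty$, then $\Im\omega(a+iy)/y\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Hf(x)=\pi^{-1}\,\mathrm{p.v.}\!\int f(y)(x-y)^{-1}dy$. This is an
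isometry of $L^2(\R)$ which commutes with differentiation. Consider
\begin{equation}\label{theo}
u=\mathcal H(g\circ X),\qquad X(y)=y+u(y).
\end{equation}
Since $e^{-|X(y)|}\le e^{-|y|}+|u(y)|$, the right side preserves the
$L^2$-closed set $\{\|u\|_2\le2\delta,\ \|u'\|_2\le2\delta\}$. It is a
$\delta$-contraction for the $L^2$ norm. So there is a solution, and
$\|u\|_\infty^2\le\|u\|_2\|u'\|_2\le4\delta^2$.

With $\rho$ as stated, $G_\rho$ is continuous on $\C^+\cup\R$, vanishes at
infinity, and has boundary values $u-ig\circ X$. By the argument principle $H$
takes each value in $D_g$ once and no value below the graph. It is therefore
conformal onto $D_g$, and $X$ is a homeomorphism by Carath\'eodory's theorem.

The disk with center $x$ and radius $g(x)/2$ lies in $D_g$, and
$\Im\omega(x+ig(x)/4)\ge g(x)/4$. Harnack's inequality gives (a).

For $s>0$ the bounded function $H(w+s)-H(w)$ has its boundary values, hence all
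its values, in the sector $|\arg\zeta|\le\arctan\delta$. So $H'$ and $\omega'$
take values in this sector. Put $x=X(y)$. Integrating $\omega'$ horizontally
from $a$ to $x$, and vertically from $x-ig(x)$ to $x$, we get
$$\Im\omega(x)\le\delta|\Re\omega(x)-\omega(a)|,\qquad
|\Re\omega(x)-y|\le\delta\,\Im\omega(x).$$
Also $|\Re\omega(x)-\omega(a)|\ge|x-a|/2$ by Theorem \ref{inv}. This gives (b).

If $g(x)=O((x-a)^2)$, then $D_g$ omits a disk tangent to $\R$ at $a$ from below.
Thus $\Im(a-H)^{-1}$ is bounded below, and the Nevanlinna representation gives
$(a-H(\omega(a)+is))^{-1}=O(1/s)$. By \eqref{kernel} and (N1) this means that
$\alpha(\omega(a))<1$, so \eqref{quot} gives the first part of (c). The second
part follows from (a), because $\Im\omega(z)-\Im z$ is the Poisson integral of
$\Im\omega(x)$.
\end{proof}

\section{A comparison theorem for densities of free convolutions}

We return to arbitrary nondegenerate $\mu,\nu$ and to the notation of Lemma
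\ref{bounds}. The subordination functions need not be injective. The next lemma
supplies a coordinate on the set of solutions which remains valid below the real
axis.

\begin{lemma}\label{lip}
If $n$ is large enough, any two elements of $\mathcal S(n^{-2},n^2)$ satisfy
$$|z-z'|\le|(u_1+nz)-(u_1'+nz')|.$$
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $n$ there is a pair with $z\ne z'$ and
$u_1-u_1'=-(n+\theta)(z-z')$, where $|\theta|<1$. By \eqref{two},
$$(n+\theta)(\lambda D_1D_2-1)=1+\lambda'D_2.$$
The $D_j$ are bounded, so $\lambda D_1D_2-1=O(1/n)$. By the Cauchy--Schwarz
inequality and \eqref{product}, $|\lambda D_1D_2|\le1+O(n^{-2})$. Taking real
parts, we obtain
\begin{equation}\label{neg}
\Re(1+\lambda'D_2)\le O(1/n).
\end{equation}

Pass to a subsequence along which $D_j\to d_j$, $\alpha_j(u_j)\to a_j$ and
$\alpha_j(u_j')\to a_j'$. Then $d_1d_2=1$, $|d_j|^2\le a_ja_j'$, $a_1a_2\le1$
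and $a_1'a_2'\le1$. Hence $|d_2|^2=a_2a_2'$. Put $a_0=\alpha_2(0)>0$. By (N1),
$\|k_{u_2}-k_0\|^2\to a_2-a_0$, similarly for $u_2'$, and
$\int(k_{u_2}-k_0)(k_{u_2'}-k_0)\,d\varrho_2\to d_2-a_0$. Therefore
$$|d_2-a_0|\le\sqrt{(a_2-a_0)(a_2'-a_0)}\le\sqrt{a_2a_2'}-a_0=|d_2|-a_0.$$
This forces $d_2>0$. Since $\lambda'$ tends to $0$ or $1$, it contradicts
\eqref{neg}.
\end{proof}

\begin{theorem}\label{comparison}
Let $\mu,\nu$ be nondegenerate, $F=F_{\mu\boxplus\nu}$ and $x_0\in\R$. Let $V$
be a nonempty bounded open set which contains the part of $U(\mu\boxplus\nu)$
lying in some neighbourhood of $x_0$. Then
$$\frac{\Im F(z)}{1+|F(z)|^2}=O(\Im\Phi_V(z))\qquad\text{as }z\to x_0,\ z\in\C^+.$$
In particular, if $F(x_0)\ne0$, the density of $\mu\boxplus\nu$ is at most a
constant times $f_V$ near $x_0$.
\end{theorem}

\begin{proof}
Write $U=U(\mu\boxplus\nu)$. The assertion is trivial if $x_0\in V$, so assume
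$x_0=0\notin V$. Then $0\notin U$, and by \eqref{conseq} it suffices to prove
that $\Im\omega_1=O(\Im\Phi_V)$. We shall map a set of solutions of
\eqref{local} into $\Sigma_V$ and apply the maximum principle.

\emph{Step 1: a plane domain.} Fix $n\ge3$ as in Lemma \ref{lip}, and let
$R=n^{-2}$, $C\ge n^2$. The function $\xi=u_1+nz$ maps $\mathcal S(R,C)$
injectively onto a set $\Omega_C\subset\C^+$. Write $z=Z(\xi)$. The solutions
are the zeros of one analytic function of $(\xi,z)$ in an open set, and there is
at most one zero for each $\xi$. By Rouch\'e's theorem and the residue formula,
$\Omega_C$ is open and $Z$ is analytic.

Put $\xi(z)=\omega_1(z)-\omega_1(0)+nz$ for $z\in\C^+\cup\R$ near zero. Choose
$b>0$ such that $U\cap(-b,b)\subseteq V$, and such that the subordination
functions give an element of $\mathcal S(R,C)$, for every $C$, whenever
$z\in\C^+\cup U$ and $|z|<b$. For these $z$ we have $Z(\xi(z))=z$. Letting
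$z'\to0$ in Lemma \ref{lip} gives $|Z(\xi)|\le|\xi|$ on $\Omega_C$. Hence $u_1$,
$p_1(u_1)$ and $u_2$ are $O(|\xi|)$, uniformly in $C$. Fix $r<b/2$ so small that
$|\xi(z)|<b/2$ for $|z|\le r$, and that $|z|,|u_1|,|u_2|\le R/2$ at the points
of $\Omega_C$ with $|\xi|\le r$.

\emph{Step 2: for some $C$ and some $d>0$, we have $|Z|\ge d$ on
$\Omega_C\cap\{r/2\le|\xi|\le r\}$.} If not, there are solutions with
$C\to\infty$, $z\to0$ and $u_j\to u_j^*$, where $u_1^*\ne0$. By (N1) and
\eqref{product},
$$p_1(u_1^*)=u_2^*,\qquad p_2(u_2^*)=u_1^*,\qquad
\alpha_1(u_1^*)\alpha_2(u_2^*)\le1.$$
Thus $u_2^*\ne0$, and the product of the two numbers
$\int k_{u_j^*}k_0\,d\varrho_j$ equals one. In view of Lemma \ref{base},
$\alpha_1(0)\alpha_2(0)=1$ and equality holds in both Cauchy--Schwarz
inequalities. The function $k_{u_j^*}/k_0=y/(y-u_j^*)$ is injective, so each
$\varrho_j$ is concentrated at one point. Therefore $p_2\circ p_1$ is a M\"obius
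map with derivative one at the fixed point $0$ and with a second fixed point. It
is the identity.

This means that $h_\mu(w)=\beta_2-c/(w-\beta_1)$ and
$h_\nu(w)=\beta_1-c/(w-\beta_2)$, with $c>0$ and $\beta_j$ real. Then
\eqref{system} shows that $\omega_1-\beta_1=\omega_2-\beta_2$ solves
$w(w-z)=-c$. So $\omega_1(0)=\beta_1+i\sqrt c$, contrary to $0\notin U$.

Fix this $C$. Let $\Omega$ be the component of $\Omega_C\cap\{|\xi|<r\}$ which
contains $\xi(z)$ for small $z\in\C^+$. The function
$$e=\Im u_1+C\,\Im Z$$
is positive, bounded and harmonic on $\Omega$. It tends to zero at each boundary
point with $|\xi|<r$. Indeed, if it stayed away from zero along a sequence, so
would $\Im u_1$ and $\Im u_2$ by Lemma \ref{bounds}, and the limit would be an
element of $\mathcal S(R,C)$.

\emph{Step 3: $Z$ lifts to $\Sigma_V$.} If $\xi\in\Omega$ and $\Im Z(\xi)>0$,
then $\xi=\xi(Z(\xi))$, by uniqueness in \eqref{system}. Since $Z$ is an open
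map, the same holds by continuity when $x=Z(\xi)$ is real. In that case
$x\in U\cap(-r,r)$ and $\omega_1$ is analytic at $x$, so $Z$ is conformal near
$\xi$.

Let $E$ be a component of $\{\xi\in\Omega:\Im Z<0\}$. Say that $E$ touches $x$
if $x$ is real and $\xi(x)\in\Omega\cap\partial E$. As $\Omega$ is connected,
$E$ touches some point. We claim that all such points lie in one component of
$U\cap(-r,r)$.

Suppose that $E$ touches $x'$ and $x''$, where $x'<x<x''$ and $x\notin U$. Join
$\xi(x')$ to $\xi(x'')$ through $E$, and return along the image under
$\xi(\cdot)$ of the upper half-circle with diameter $[x',x'']$. This closed
curve lies in $\C^+\cap\{|\xi|<b/2\}$. The path $\xi(x+iy)$, $0\le y\le b/2$,
starts on $\R$ and ends in $\{|\xi|\ge b/2\}$, so the curve has winding number
zero about both ends. But by injectivity the path crosses the curve exactly
once, and transversally. This contradiction proves the claim.

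Each $E$ thus determines a component of $V$. Sending $E$ into the sheet of that
component, we obtain an analytic map $\widetilde Z\colon\Omega\to\Sigma_V$ with
$\mathrm{pr}\circ\widetilde Z=Z$. Put
$\Theta=\Phi_V\circ\widetilde Z-\Phi_V(0)\colon\Omega\to\C^+$.

\emph{Step 4: $|\Theta|\ge d'>0$ on $\Omega\cap\{|\xi|\ge r/2\}$.} Suppose that
$\Theta(\xi_k)\to0$ with $|\xi_k|\ge r/2$. By Step 2 and Proposition
\ref{surface}(c), we may assume that $\xi_k\in E_k$, where $E_k$ touches a
component $I_k$ of $U$ and $I_k$ shrinks to zero. The arc $\xi(I_k)$ is a
cross-cut of $\C^+$. With a real segment it bounds a Jordan domain, and these
domains shrink to zero. The connected set $\xi(\C^+\cap\{|z|<b\})$ misses their
boundaries, so it lies outside them for large $k$. The set $E_k$ is on the other
side of the cross-cut, and so lies inside. This contradicts $|\xi_k|\ge r/2$.

\emph{Step 5.} Let $\eta$ be the harmonic measure of $\R\setminus(-d',d')$ in
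$\C^+$. Then $\eta(w)\ge1/2$ for $|w|\ge d'$, and $\eta(w)=O(\Im w)$ near zero.
The maximum principle gives $e\le2(\sup e)\,\eta\circ\Theta$ on $\Omega$. At
$\xi(z)$, for small $z\in\C^+$, this yields
$\Im\omega_1(z)\le e=O(\Im\Phi_V(z))$.
\end{proof}

The bound cannot be improved for any $V$, since $f_V$ is itself the density of a
free convolution and vanishes outside $V$.

\begin{corollary}\label{poles}
For nondegenerate $\mu,\nu$, the set $P(\mu\boxplus\nu)$ is the set of real
zeros of $F_{\mu\boxplus\nu}$.
\end{corollary}

\begin{proof}
One inclusion is Corollary \ref{basic}(1). If $F(a)=0$, apply Theorem
\ref{comparison} to a translate of the second set in Remark \ref{examples}. By
(N2), $F(a+iy)=O(y^{1/3})$. A density bounded near $a$ would instead give
$1/F(a+iy)=O(\log(1/y))$.
\end{proof}

\section{Regularity for the free additive convolution: the complete list of
conditions}

We can now characterize the atoms, zeros and infinities of free convolutions.

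\begin{theorem}\label{main}
Let $U\subseteq\R$ be open and let $A\subseteq P\subseteq\R\setminus U$. The
following are equivalent.
\begin{enumerate}
\item There are nondegenerate probability measures $\mu,\nu$, not both supported
on two points, such that $\sigma=\mu\boxplus\nu$ has $U(\sigma)=U$,
$P(\sigma)=P$ and $A(\sigma)=A$.
\item The following three conditions hold:
\begin{enumerate}
\item[(i)] $P$ is finite;
\item[(ii)] $U$ meets every component of $\Rh\setminus P$;
\item[(iii)] $\displaystyle\int_{|x-a|<1}\frac{\dist(x,\R\setminus U)}{(x-a)^2}\,dx=\infty$
for every $a\in P\setminus A$.
\end{enumerate}
\end{enumerate}
In {\rm(1)} one can take $\nu$ semicircular if $P=\varnothing$, and an affine
image of a free Poisson law otherwise. If $U$ is bounded, $\mu$ can be taken
with compact support.

When $\mu$ and $\nu$ are both supported on two points, {\rm(i)} and {\rm(iii)}
still hold, and {\rm(ii)} holds with $A$ in place of $P$.
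\end{theorem}

\begin{proof}
We begin with necessity, for arbitrary nondegenerate $\mu,\nu$. Condition (i)
follows from Corollaries \ref{basic} and \ref{poles}. Suppose that $a\in P$ and
that the integral in (iii) is finite. Let $V$ be the intersection of $U$ with a
large interval around $a$. Theorem \ref{comparison} and Lemma \ref{wiener} give
$\Im F(a+iy)=O(y)$, so $a\in A$. This proves (iii).

For (ii) we argue by subordination, as Bercovici and Wang \cite{BW} did for a
bounded interval between atoms. Since $U\ne\varnothing$ by \cite{B1,B2}, we may
assume that $P$ has at least two points. Suppose that a component $J$ of
$\Rh\setminus P$, with endpoints $a,a'$, misses $U$. Then $\sigma(J)=0$, so $F$
is meromorphic across $J$ with values in $\Rh$. Since $\Im\omega_j\le\Im F$, the
Nevanlinna measure of $\omega_j$ is dominated by that of $F$, and the same is
true of $\omega_j$. Each map $\omega_j\colon J\to\Rh$ is locally invertible and
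preserves orientation.

If $\omega_2(a)=\omega_2(a')=\beta$, then $\omega_2(J)$ contains
$\R\setminus\{\beta\}$. Hence $G_\nu=G_\sigma\circ\omega_2^{-1}$ continues
analytically, with real values, through every real point other than $\beta$.
This gives $\nu=\delta_\beta$, which is excluded. Thus
$\omega_2(a)\ne\omega_2(a')$, and likewise $\omega_1(a)\ne\omega_1(a')$. Adding
the equations \eqref{atom} for $a$ and $a'$ shows that both measures are
supported on two points and that $a,a'\notin A$. This proves (ii). It also
proves the last assertion of the theorem, because a component of
$\Rh\setminus A$ which misses $U$ has no mass and therefore misses $P$.

We turn to sufficiency. Put $N=\R\setminus U$ and
$$g_0(x)=e^{-|x|}\min\{1,\dist(x,N)\}\min\{1,\dist(x,A)\},$$
where the distance to the empty set is infinite. This function is positive
exactly on $U$. We have $g_0(x)\le(x-a)^2$ for $a\in A$, and by (iii)
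$\int g_0(x)(x-a)^{-2}dx=\infty$ for $a\in P\setminus A$. If $P=\varnothing$, it
is enough to apply Proposition \ref{graph} to $g_0/12$, and then Lemma
\ref{real} with $c=0$.

Now let $P=\{a_1,\dots,a_k\}$, $k\ge1$. We shall add to a small multiple of
$g_0$ some bumps with compact support in $U$, in such a way that the function
$\psi(z)=z-\omega(z)$ obtained from Proposition \ref{graph} satisfies
\begin{equation}\label{level}
\{x\in N:\psi(x)=\kappa\}=P\quad\text{for some real }\kappa\ne0.
\end{equation}
This will finish the proof. Indeed, by Lemma \ref{real}, $F=m/\psi-m/\kappa$
equals $F_{\mu\boxplus\nu}$, and $\mu$ is nondegenerate because $\rho$ is
absolutely continuous. By Proposition \ref{graph}(a), $F(x)\in\C^+$ exactly for
$x\in U$. By \eqref{level} the zero set of $F$ is $P$. By Proposition
\ref{graph}(c), a point $a\in P$ satisfies $\Im F(a+iy)=O(y)$ exactly when
$a\in A$. Corollaries \ref{basic} and \ref{poles} then identify the three sets.
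If $U$ is bounded, $\rho$ and hence $\mu$ have compact support.

By (ii), choose one point $x_j\in U$ in each component of $\Rh\setminus P$. The
points $x_j$ and $a_j$ interlace. So for a suitable sign $\kappa_0=\pm1$ all the
residues $\theta_j^0$ in
$$q(x)=-\kappa_0\prod_{j=1}^k\frac{x-a_j}{x-x_j}
=\sum_{j=1}^k\frac{\theta_j^0}{x-x_j}-\kappa_0$$
are positive. Write $L_\theta(x)=\sum_j\theta_j/(x-x_j)$ for $\theta\in\R^k$. We
make three choices.
\begin{itemize}
\item Take $\ell>0$ with $[x_j-2\ell,x_j+2\ell]\subset U$ for all $j$, and
$c_1>0$ with $|q|\ge c_1$ at all points of $N$ whose distance to $P$ is at least
$\ell$.
\item Take a closed ball $B\subset(0,\infty)^k$ centered at $\theta^0$ such that
$|L_\theta-L_{\theta^0}|<c_1/2$ on $N$ for $\theta\in B$.
\item The Cauchy matrix $[1/(a_i-x_j)]$ is invertible. By Brouwer's theorem we
can take $c_2\in(0,c_1/2)$ such that every continuous map $B\to\R^k$ whose
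coordinates are within $c_2$ of $L_\theta(a_i)$ takes the value
$(\kappa_0,\dots,\kappa_0)$.
\end{itemize}
Let $g_j\ge0$, $1\le j\le k$, be smooth with integral $\pi$ and support within
$\ell/2$ of $x_j$. Put $g_\theta=\sum_{j\ge1}\theta_jg_j+\varepsilon g_0$. Fix
the $g_j$ with supports so narrow that, for all small $\varepsilon>0$, we have
$|\mathcal Hg_\theta-L_\theta|<c_2/2$ on $N$ for every $\theta\in B$.

Apply Proposition \ref{graph} to $g=tg_\theta$, with $t>0$ small and
$\delta=O(t)$. For $x\in N$ we have $\psi(x)=u(X^{-1}(x))$, where $u$ solves
\eqref{theo}. The solution depends continuously on $\theta$ in $L^2$, and hence
uniformly, since $\|u'\|_2$ is bounded. So $\psi(a_i)$ is continuous in
$\theta$. The function $u/t-\mathcal Hg_\theta$ has $L^2$ norm $O(t)$, and its
derivative is bounded in $L^2$. It therefore tends to zero uniformly as $t\to0$,
and so does $X(y)-y$. For small $t$ we obtain
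$$|\psi/t-L_\theta|<c_2\quad\text{on }N,\text{ for all }\theta\in B.$$
Hence there is $\theta\in B$ such that $\psi(a_i)=\kappa:=t\kappa_0$ for all
$i$. Moreover $\psi\ne\kappa$ at the points of $N$ whose distance to $P$ is at
least $\ell$.

It remains to treat $x\in N$ with $0<|x-a|<\ell$, where $a\in P$. With
$w=\omega(x)$ and $w'=\omega(a)$,
$$\psi(a)-\psi(x)=(w-w')\int\frac{d\rho(y)}{(y-w)(y-w')}.$$
The integrand is positive outside the interval between $w$ and $w'$. Once $t$ is
small, the set where $X(y)\in\supp g_1$ contributes at least $c_3t$, with
$c_3>0$ independent of $\varepsilon$ and $\theta$. Between $w$ and $w'$ only
$g_0$ is present, and Proposition \ref{graph}(b) gives
$$g(X(y))\le3t\varepsilon\min\{|y-w|,|y-w'|\}.$$
So this interval contributes at least $-6t\varepsilon/\pi$. If $\varepsilon$ was
chosen below $c_3/2$ before choosing $t$, the integral is positive. This proves
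\eqref{level}.
\end{proof}

The exception for measures on two points is needed: the arcsine law on $[-2,2]$
is the free convolution of two Bernoulli laws, and it violates (ii). Taking
$P=A$ in the construction, we get a statement with no exception.

\begin{corollary}\label{classes}
A measure on $\R$ has the same null sets as some free convolution of two
nondegenerate measures if and only if it has the same null sets as
$\chi_U\,dx+\sum_{a\in A}\delta_a$, where $A$ is finite and
$U\subseteq\R\setminus A$ is an open set meeting every component of
$\Rh\setminus A$.
\end{corollary}

We conclude with the analyticity of the density. Denote by $\Lambda^d$ the
$d$-dimensional Hausdorff measure, $0<d\le1$, and let
$$T(\mu)=\Big\{x\in\supp\mu:\int\frac{d\mu(y)}{(x-y)^2}<\infty\Big\}.$$
This set is empty for the semicircle law $\gamma_t$ of variance $t$. It is
Lebesgue null if $\supp\mu$ is null, or if the absolutely continuous part of
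$\mu$ has positive density almost everywhere on $\supp\mu$.

\begin{theorem}\label{analytic}
\
\begin{enumerate}
\item A set $K\subset\R$ equals $S(\mu\boxplus\nu)$ for some nondegenerate
$\mu,\nu$ if and only if it is closed and nowhere dense.
\item If $\mu,\nu$ are nondegenerate and
$\Lambda^d(T(\mu))=\Lambda^d(T(\nu))=0$, then
$\Lambda^d(S(\mu\boxplus\nu))=0$.
\item If $\Lambda^d(T(\mu))>0$, then $\Lambda^d(S(\mu\boxplus\gamma_t))>0$ for
all small $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $U,P,S$ for the sets associated with $\sigma=\mu\boxplus\nu$. The set $S$
is closed and contained in $P\cup\partial U$, so it is nowhere dense. By the
identity theorem it contains every non-isolated point of $\partial U$.

Given $K$, apply Proposition \ref{graph} to
$g(x)=\frac18e^{-|x|}\min\{1,\dist(x,K)\}$, and then Lemma \ref{real} with
$c=0$. The resulting density vanishes exactly on $K$, is analytic elsewhere, and
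is at least a constant times $g$. If it were analytic at $a\in K$, then $a$
would be an isolated zero of order at least two. The lower bound excludes this,
and (1) follows.

To prove (2), note first a consequence of \eqref{conseq}. If $x\notin U$ and
$\omega_j(x)$ is finite, then $|x'-x|\le|\omega_j(x')-\omega_j(x)|$ for all $x'$
near $x$. So the set of these $x$ is a countable union of sets on which
$\omega_j$ does not decrease distances. Hence
$\{x\notin U:\omega_j(x)\in Y\}$ is $\Lambda^d$-null whenever $Y\subset\R$ is.

Let $x\in\partial U\setminus P$. If $\omega_2(x)=\infty$, then in the
coordinates of Section 1,
$$u\,h_\mu(\omega_1(x)+u)=-u/p_1(u)\longrightarrow-1/\alpha_1(0)$$
as $u\to0$ vertically. Thus $\omega_1(x)$ is one of the countably many atoms of
the Nevanlinna measure of $h_\mu$. Such points $x$, and by symmetry those with
$\omega_1(x)=\infty$, form a null set. Suppose then that both $\omega_j(x)$ are
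finite. By \eqref{conseq},
$$\int\frac{d\mu(y)}{|\omega_1(z)-y|^2}=\frac{-\Im G_\sigma(z)}{\Im\omega_1(z)}$$
is bounded as $z\to x$. By Fatou's lemma, either $\omega_1(x)\in T(\mu)$ or
$\omega_1(x)\notin\supp\mu$. The same applies to $\nu$.

After discarding another null set, we may therefore assume that
$\omega_1(x)\notin\supp\mu$ and $\omega_2(x)\notin\supp\nu$. Then $G_\mu$ and
$G_\nu$ are analytic and locally invertible at these points, and
$z=G_\mu^{-1}(G_\sigma)+G_\nu^{-1}(G_\sigma)-1/G_\sigma$ near $x$. It follows
that $G_\sigma$ is a convergent Puiseux series in $z-x$, so $x$ is isolated in
$\partial U$. There are only countably many such points, which proves (2).

For (3), choose $M$ such that
$Y=\{x\in\supp\mu:\int(x-y)^{-2}d\mu(y)\le M\}$ has $\Lambda^d(Y)>0$. Let
$t\le1/(2M)$, and apply Theorem \ref{inv} and Lemma \ref{real} with $\rho=t\mu$
and $c=0$. By \eqref{kernel}, $|H(x)-H(x')|\ge|x-x'|/2$ on $Y$, so
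$\Lambda^d(H(Y))>0$. For $x\in Y$ and $s>0$ we have $\Im H(x+is)>0$. Hence
$\omega(H(x))=x$, and $H(x)\notin U$. If $H(x)$ were outside $\overline U$, then
$\omega$ would continue conformally through $H(x)$ with real values. Then
$G_\mu$ would continue through $x$ with real values, contradicting
$x\in\supp\mu$. Thus $H(Y)\subseteq\partial U$, and (3) follows.
\end{proof}

\end{document}
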